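\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\tikzset{int/.style={circle,draw,fill,inner sep=0,minimum size=4}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\EGC}{\mathsf{EGC}}
\newcommand{\fEGC}{\mathsf{fEGC}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}

\begin{document}
\title[The Grothendieck-Teichm\"uller action on differential forms]
{A short proof of Willwacher's theorem on the Grothendieck-Teichm\"uller action on differential forms}
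\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Formality, Deformation Quantization, Graph Cohomology}

\begin{abstract}
T.~Willwacher computed the cohomology of the graph complex that acts on multivector fields and differential forms, and deduced that every Drinfeld associator gives a formality morphism of cochains and chains. We prove his theorem by one explicit homotopy, which contracts a single edge. After a linear change of generators its anticommutator with the differential is diagonal, and the cohomology can be read off from the kernel.
\end{abstract}
\maketitle

\section{Introduction}
Write $\Tpoly$, $\Dpoly$, $\Omega_\bullet$ and $C_\bullet$ for the multivector fields, multidifferential operators, differential forms and completed Hochschild chains on $\R^n$. The formality theorems of M.~Kontsevich \cite{K1} and B.~Shoikhet \cite{Sh}, the second of which was conjectured by B.~Tsygan \cite{Ts}, provide quasi-isomorphisms
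\[
\mU\colon \Tpoly[1]\to\Dpoly[1],
\qquad\qquad
\mV\colon \mU^*C_\bullet\to\Omega_\bullet
\]
of $\Lie_\infty$ algebras and of $\Lie_\infty$ modules over $\Tpoly[1]$. Both are \emph{stable}: they are sums over graphs, with coefficients independent of $n$.

A degree zero cocycle $\gamma$ of Kontsevich's graph complex $\GC$ gives a $\Lie_\infty$ automorphism $\exp(\gamma)$ of $\Tpoly[1]$. V.~Dolgushev \cite{Dol} showed that every stable formality morphism of cochains is homotopic to one of the form $\mU\circ\exp(\gamma)$, and T.~Willwacher \cite{grt} identified $H^0(\GC)$ with the Grothendieck-Teichm\"uller Lie algebra $\grt$. The homotopy class belonging to a Drinfeld associator $\Phi$ is obtained by choosing $\gamma$ so that its exponential moves the Alekseev-Torossian associator to $\Phi$, see \cite[Example 1]{char}. In \cite{W} Willwacher extended this construction to chains.

\begin{thm}[{\cite[Theorem 1]{W}}]\label{thm:cor}
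The homotopy class belonging to any Drinfeld associator $\Phi$ contains a stable formality morphism $\mU_\Phi$ for which there is a quasi-isomorphism of $\Lie_\infty$ modules $\mV_\Phi\colon \mU_\Phi^*C_\bullet\to\Omega_\bullet$ given by graphical formulas.
\end{thm}

This follows from the main result of \cite{W}, which concerns a graph complex $\fEGC=\fGC\ltimes\fGC_1$ acting on the pair $(\Tpoly[1],\Omega_\bullet)$, and its connected version $\EGC=\GC\ltimes\GC_1$. These complexes, the cocycles $\one$ and $B$, and the operator $\nabla$ that adds an edge are defined in section \ref{sec:complexes}.

\begin{thm}[{\cite[Theorem 2]{W}}]\label{thm:main}
Regard $\nabla$ as a map $\fGC\to\fGC[-2]$ of degree one. Then
\[
H(\fEGC)\cong \K B\,\oplus\,\K B\otimes H(\fGC)[-2]\,\oplus\,\K\one\,\oplus\, H(\fGC\oplus\fGC[-2],\,\delta+\nabla).
\]
Moreover, the projection $\EGC\to\GC$ induces an isomorphism $H^0(\EGC)\to H^0(\GC)\cong\grt$.
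\end{thm}
The degree shift in the second summand is suppressed in the statement in \cite{W}, and appears in the proof there.

To obtain Theorem \ref{thm:cor} one argues as in \cite{W}. By Theorem \ref{thm:main} we may choose the cocycle $\gamma$ belonging to $\Phi$ to be the first component of a degree zero cocycle $(\gamma,x)\in\EGC$. The corresponding $\Lie_\infty$ derivation of $(\Tpoly[1],\Omega_\bullet)$ has no linear term, so it can be exponentiated. This gives the automorphism $f=\exp(\gamma)$ and an isomorphism of modules $g\colon\Omega_\bullet\to f^*\Omega_\bullet$, both expressed by graphs. Now set $\mU_\Phi=\mU\circ f$ and $\mV_\Phi=g^{-1}\circ f^*\mV$.

The purpose of this paper is to give a short proof of Theorem \ref{thm:main}. The proof in \cite{W} identifies $\fGC_1$, by a map $F$, with the unary part of a twisted graph operad of Batalin-Vilkovisky type. That $F$ is a chain map is derived from its compatibility with operadic compositions, which rests on a cancellation between sums of graphs. The cohomology of the target is then deduced from two earlier theorems. One is the computation of the cohomology of Kontsevich's graph operad \cite{K2,LV}, in a directed version. The other is the comparison of the directed and undirected graph complexes, see \cite[Appendix K]{grt} and \cite{DR}.

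We need neither of these theorems, nor operadic twisting, the multiplicativity of $F$, or any spectral sequence. We describe $\fGC_1$ by graphs with solid and dotted edges, in which the input is marked by a dotted leg. An edge contraction $h$ then satisfies
\[
(\delta h+h\delta)\Gamma=-n(\Gamma)\,\Gamma,
\]
where $n(\Gamma)$ counts the dotted half-edges that are not alone at their vertex. This one identity removes both the directions of the edges and the edges at the special vertices. The first assertion of Theorem \ref{thm:main} is thereby proved directly from the definitions. For the second we use, as \cite{W} does, that Kontsevich's complex has no cohomology in negative degrees.

Several ingredients are borrowed. The substitution \eqref{equ:new} is Willwacher's map $F$, read as a linear change of generators so that it suffices to check it on single edges. Contracting an edge at a bivalent vertex, or at a univalent external vertex, is the standard mechanism behind the spectral sequence arguments of \cite{K2,LV,grt,DR}. Sums and differences of oppositely directed edges, or strings of edges, are used for example by M.~\v Zivkovi\'c \cite{Z}. What we add is the observation that the input and the ends of antisymmetric edges can be treated alike, and that the homotopy then satisfies the above identity for the full differential.

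\subsection{Structure of the paper}
Section \ref{sec:complexes} restates the definitions of \cite{W} in terms of exterior algebras. Theorem \ref{thm:main} is proved in section \ref{sec:proof}. In section \ref{sec:explicit} we use the homotopy to write down the lifted cocycles.

\section{Graph complexes and operads}\label{sec:complexes}

\subsection{Definition of the graph complexes}
The ground field $\K$ has characteristic zero; for Theorem \ref{thm:cor} it should contain $\R$. Edges have degree $-1$, so a graph with ordered edges is a monomial in an exterior algebra. We abbreviate the special vertices $\mathit{out}$ and $\mathit{in}$ of \cite{W} by $o$ and $*$. For a finite set $S$ of \emph{internal} vertices let
\begin{align*}
\Gra(S)&=\Lambda\big[\,s_{ij}=s_{ji}\ :\ i,j\in S,\ i\neq j\,\big],\\
\Gra_1(S)&=\Lambda\big[\,e_{ij}\ :\ i\in S\sqcup\{o\},\ j\in S\sqcup\{*\},\ i\neq j\,\big].
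\end{align*}
Here $e_{ij}$ is an edge from $i$ to $j$, and in sums we read $e_{jj}=0$. We embed $\Gra(S)$ in $\Gra_1(S)$ by $s_{ij}=e_{ij}+e_{ji}$. Put
\[
\fGC=\prod_{N\geq1}\Gra(\{1,\dots,N\})_{S_N}[2-2N],
\qquad
\fGC_1=\prod_{N\geq0}\Gra_1(\{1,\dots,N\})_{S_N}[-2N].
\]
Thus internal vertices may be renamed freely. (Summing over all numberings identifies these coinvariants with the invariants used in \cite{W}.)

Let $\Gamma\mapsto\Gamma|_{v\to T}$ be the algebra homomorphism that reconnects the edges at $v$ to the vertices of $T$ in all ways. That is, $e_{vj}\mapsto\sum_{u\in T}e_{uj}$ and $e_{iv}\mapsto\sum_{u\in T}e_{iu}$, and the other generators are fixed. Suppose $\Gamma$ has internal vertex set $S$, and let $\gamma\in\Gra(T)$ and $\Gamma'\in\Gra_1(T)$, with $T$ disjoint from $S$. The operadic compositions give the products
\[
\Gamma\bullet\gamma=\sum_{v\in S}\Gamma|_{v\to T}\cdot\gamma,
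\qquad\qquad
\Gamma\circ\Gamma'=\Gamma|_{*\to T\sqcup\{*\}}\cdot\Gamma'|_{o\to S\sqcup\{o\}}.
\]
The Schouten bracket and the Lie derivative are represented by $\mu=\frac12 s_{12}$ and $L=e_{1*}-e_{o1}$. The differential of $\fEGC=\fGC\oplus\fGC_1$ is the bracket with $\mu+L$. It sends $(\gamma,\Gamma)$ to $(\delta\gamma,\ \delta_1\gamma+\delta\Gamma)$, where
\[
\delta\gamma=\mu\bullet\gamma-(-1)^{|\gamma|}\gamma\bullet\mu,
\qquad
\delta_1\gamma=L\bullet\gamma,
\qquad
\delta\Gamma=L\circ\Gamma-(-1)^{|\Gamma|}(\Gamma\circ L+\Gamma\bullet\mu).
\]
In particular $\delta$ is a derivation of the associative product $\circ$.

Let us write this out. Set $V=S\sqcup\{*\}$, call the new internal vertex $w$, and put $\phi_v\Gamma=\Gamma|_{v\to\{v,w\}}$. Then
\begin{align}
\delta\gamma&=\sum_{v\in S}s_{vw}\,\gamma-\frac12\sum_{v\in S}s_{vw}\,\phi_v\gamma,
\qquad\qquad
\delta_1\gamma=\sum_{j\in S}(e_{j*}-e_{oj})\,\gamma, \label{equ:d0}\\
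\delta\Gamma&=\Big(\sum_{j\in V}e_{wj}-e_{ow}\Big)\phi_o\Gamma
-\Big(e_{w*}-e_{ow}-\sum_{i\in S}e_{iw}\Big)\phi_*\Gamma
-\frac12\sum_{v\in S}s_{vw}\,\phi_v\Gamma. \label{equ:d1}
\end{align}

\subsection{Some cocycles, and the connected subcomplexes}
The two graphs with $S=\emptyset$ are the empty monomial $\one$ and the edge $B=e_{o*}$. Both are closed by \eqref{equ:d1}.

The subcomplex $\GC\subset\fGC$ consists of series of connected graphs whose vertices are at least trivalent. Let $A\subset\fGC_1$ consist of series of graphs whose internal vertices are at least bivalent. Let $C\subset A$ be given by the graphs that do not contain $e_{o*}$, and that are non-empty and connected once $o$ and $*$ are deleted. The internally connected complexes are
\[
\GC_1=C\oplus\K B,\qquad\qquad \EGC=\GC\oplus\GC_1\subset\fEGC.
\]
Here we have counted the edge $e_{o*}$ as a connected component of its own. This convention has no effect on Theorem \ref{thm:main}, see Remark \ref{rem:conv}.

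\subsection{The divergence operation}
For $\gamma\in\fGC$ with vertex set $S$ put
\[
\nabla\gamma=\sum_{\{i,j\}\subset S}s_{ij}\,\gamma=\sum_{i,j\in S}e_{ij}\,\gamma .
\]
This is the bracket with the tadpole graph, up to a normalization that does not matter for Theorem \ref{thm:main}.

We quote one result on graph cohomology, \cite[Theorem 1.1 and Proposition 3.4]{grt}:
\begin{equation}\label{equ:quoted}
H^0(\GC)\cong\grt,\qquad\qquad H^{<0}(\fGC)=0.
\end{equation}
It enters only in the last paragraph of the proof.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A change of generators}
In $\Gra_1(S)$ define
\begin{equation}\label{equ:new}
e_{*j}:=-e_{oj}-\sum_{i\in S}e_{ij}\quad(j\in S),
\qquad\qquad
\beta:=e_{o*}+\sum_{i\in S}e_{i*}.
\end{equation}
Replacing $e_{oj}$ by $e_{*j}$ and $e_{o*}$ by $\beta$ is a triangular change of generators. Hence $\Gra_1(S)$ is also the exterior algebra on $\beta$ and on the elements
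\[
s_{ij}=e_{ij}+e_{ji},\qquad\qquad t_{ij}=e_{ij}-e_{ji},
\]
one of each for every two-element subset $\{i,j\}$ of $V=S\sqcup\{*\}$. We call these the \emph{new generators}. Let $M\subset\fGC_1$ consist of the series of monomials in the $s_{ij}$ and $t_{ij}$, so that $\fGC_1=M\oplus M\beta$. For $v\in V$ let $\sigma_v$ be the algebra homomorphism with $s_{vj}\mapsto s_{vj}+s_{wj}$ and $t_{vj}\mapsto t_{vj}+t_{wj}$ that fixes the other new generators.

\begin{prop}\label{prop:d}
For $\Gamma\in M$ we have $\delta(\Gamma\beta)=(\delta\Gamma)\beta$ and
\begin{equation}\label{equ:dnew}
\delta\Gamma=\sum_{v\in V}s_{vw}\,\Gamma-s_{*w}\,\sigma_*\Gamma-\frac12\sum_{v\in S}s_{vw}\,\sigma_v\Gamma .
\end{equation}
\end{prop}
\begin{proof}
We use \eqref{equ:new} for $S$ in the source and for $S\sqcup\{w\}$ in the target. Since $e_{*w}=-e_{ow}-\sum_{i\in S}e_{iw}$, the two parentheses in \eqref{equ:d1} equal $\sum_{v\in V}s_{vw}$ and $s_{*w}$. For $j,v\in S$, substitution into \eqref{equ:new} gives
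\begin{align*}
\phi_o(e_{*j})&=e_{*j}, & \phi_o(\beta)&=\beta,\\
\phi_*(e_{*j})&=e_{*j}+e_{wj}, & \phi_*(\beta)&=\beta-s_{*w},\\
\phi_v(e_{*j})&=\begin{cases}e_{*j}&\text{if } j\neq v,\\ e_{*v}+e_{*w}+s_{vw}&\text{if } j=v,\end{cases} & \phi_v(\beta)&=\beta.
\end{align*}
So $\phi_o$ fixes all new generators, and for each $v\in V$ the homomorphisms $\phi_v$ and $\sigma_v$ agree modulo $s_{vw}$. In \eqref{equ:d1} the term $\phi_v\Gamma$ is multiplied by $s_{vw}$, and $s_{vw}^2=0$. Both claims follow.
\end{proof}

We draw a monomial of $M$ as a graph on $V$, with \emph{solid} edges $s_{ij}$ and \emph{dotted} edges $t_{ij}$. We mark the vertex $*$ by attaching to it one unpaired dotted half-edge, the \emph{leg}. All vertices can then be left unnamed. Transposing two edges in the ordering, or reversing a dotted edge, changes the sign. It is harmless to admit dotted loops and parallel edges of the same kind, because these sign rules make such graphs zero. There are no solid loops.

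In this language \eqref{equ:dnew} says that $d:=-\delta$ is a sum
\[
d\Gamma=\sum_{v\in V}d_v\Gamma ,
\]
with the same rule at every vertex. If $v$ carries at least one half-edge, then $d_v\Gamma$ is the sum over the unordered partitions of the half-edges at $v$ into two \emph{non-empty} parts. The parts are placed at two vertices joined by a new solid edge, which comes first in the ordering. Indeed, the splittings with an empty part cancel against the first sum in \eqref{equ:dnew}. If $v$ carries no half-edge, then $d_v\Gamma=-\frac12s_{vw}\Gamma$.

\subsection{The homotopy}
Let $\eta$ be a dotted half-edge of $\Gamma$, that is, the leg or one end of a dotted edge. Suppose that the vertex of $\eta$ carries exactly one further half-edge, and that this belongs to a solid edge $s$. Then we define $h_\eta\Gamma$ by moving $s$ to the front of the ordering, with the resulting sign, and contracting it:
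\[
\begin{tikzpicture}[baseline=-.65ex]
\node[int] (v) at (0,0) {};
\node[int] (u) at (1,0) {};
\draw[dotted,thick] (v) -- node[above] {$\eta$} (-.9,0);
\draw (v) -- node[above] {$s$} (u);
\draw (u) -- (1.5,.4); \draw (u) -- (1.6,0); \draw[dotted,thick] (u) -- (1.5,-.4);
\end{tikzpicture}
\qquad\longmapsto\qquad
\begin{tikzpicture}[baseline=-.65ex]
\node[int] (u) at (0,0) {};
\draw[dotted,thick] (u) -- node[above] {$\eta$} (-.9,0);
\draw (u) -- (.5,.4); \draw (u) -- (.6,0); \draw[dotted,thick] (u) -- (.5,-.4);
\end{tikzpicture}
\]
There is no condition at the other end of $s$. In all other cases we put $h_\eta\Gamma=0$. The sum $h\Gamma=\sum_\eta h_\eta\Gamma$ creates no solid loops and respects isomorphisms and the sign rules. It therefore defines an operator $h$ of degree $-1$ on $M$.

\begin{prop}\label{prop:h}
Let $n(\Gamma)$ be the number of dotted half-edges of $\Gamma$ that share their vertex with some other half-edge. Then
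\[
(hd+dh)\Gamma=n(\Gamma)\,\Gamma .
\]
\end{prop}
\begin{proof}
Neither $d$ nor $h$ creates or removes dotted half-edges. So we may fix one of them, say $\eta$ at the vertex $v$, and compute $(h_\eta d+dh_\eta)\Gamma$.

In each term of $d_v\Gamma$ the half-edge $\eta$ sits at an end of the new edge. The term is killed by $h_\eta$ unless $\{\eta\}$ is one of the two parts. There is exactly one such partition if $\eta$ is not alone at $v$, and none otherwise. Contracting the new edge undoes the splitting. Hence $h_\eta d_v\Gamma=\Gamma$ if $\eta$ is not alone at $v$, and $h_\eta d_v\Gamma=0$ if it is.

It remains to see that $\sum_{u\neq v}h_\eta d_u\Gamma=-dh_\eta\Gamma$. Splitting a vertex $u\neq v$ does not change the half-edges at $v$. So both sides vanish unless $v$ carries just $\eta$ and one end of a solid edge $s$. In that case $h_\eta\Gamma$ has the vertices $u\neq v$, with the same half-edges as in $\Gamma$, except that $\eta$ takes the place of the far end of $s$. Therefore $h_\eta d_u\Gamma$ and $d_uh_\eta\Gamma$ consist of the same graphs. The signs are opposite, since in the first expression $s$ has to pass the new edge.

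Summing over $\eta$ gives the result.
\end{proof}

\subsection{The cohomology of $\fEGC$}
Write $M=M_0\oplus M_+$, where $M_0$ consists of the series of graphs with $n=0$ and $M_+$ of those with $n>0$. These are the kernel and the image of the chain map $hd+dh$, so both are subcomplexes. This map induces zero on $H(M)=H(M_0)\oplus H(M_+)$ and is invertible on $M_+$. Hence $M_+$ is acyclic, and by Proposition \ref{prop:d} so is $M_+\beta$.

Suppose $n(\Gamma)=0$. Then no edge meets $*$, and any dotted edge is a connected component by itself. Exchanging the two ends of such an edge shows that $\Gamma=-\Gamma$. Thus only undirected graphs on $S$ remain, and
\begin{equation}\label{equ:M0}
M_0=\K\one\oplus\iota(\fGC)\cong\K\one\oplus\fGC[-2],
\end{equation}
where $\iota\colon\fGC\to\fGC_1$ is the degree two map given by the inclusions $\Gra(S)\subset\Gra_1(S)$. Comparing \eqref{equ:d0} with \eqref{equ:dnew} shows that $\iota$ commutes with $\delta$. Finally, inserting \eqref{equ:new} into \eqref{equ:d0} gives
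\begin{equation}\label{equ:delta1}
\delta_1\gamma=\alpha\gamma+\iota\nabla\gamma,
\qquad\text{where}\quad \alpha\gamma:=\sum_{j\in S}s_{j*}\,\gamma\ \in M_+ .
\end{equation}
The quotient of $\fEGC$ by the acyclic subcomplex $M_+\oplus M_+\beta$ is therefore the direct sum of complexes
\[
\K B\ \oplus\ \iota(\fGC)\beta\ \oplus\ \K\one\ \oplus\ \big(\fGC\oplus\fGC[-2],\ \delta+\nabla\big).
\]
Here we used that $\beta=B$ when $S=\emptyset$. This proves the first assertion of Theorem \ref{thm:main}.

\subsection{Remainder of the proof of Theorem \ref{thm:main}}
We pass to connected graphs by the usual Poincar\'e-Birkhoff-Witt argument.

\begin{prop}\label{prop:summand}
The complex $\GC_1$ is a direct summand of the complex $\fGC_1$.
\end{prop}
\begin{proof}
For $j\in S$, the old and the new generators having $j$ as an index span the same space, by \eqref{equ:new}. So the valence condition defining $A$ may be imposed in the new generators instead. By the rule for $d_v$, a term of $d\Gamma$ has an internal vertex of valence $\leq1$ if and only if $\Gamma$ has one. Hence $A$ is a direct summand of the complex $\fGC_1$. It is closed under $\circ$, which does not lower the valence of any internal vertex.

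The subspace $C\subset A$ is a subcomplex. Indeed, for $\Gamma\in C$ formula \eqref{equ:d1} creates no edge $e_{o*}$, and the only terms in which $w$ is not adjacent to $S$ are $\pm(e_{w*}-e_{ow})\Gamma$, which cancel. Since $\delta$ is a derivation of $\circ$ and $\delta B=0$, we obtain a chain map
\begin{equation}\label{equ:pbw}
\widehat{\mathrm{Sym}}(C)\otimes\Lambda[B]\to A,
\qquad
x_1\cdots x_r\otimes B^\epsilon\mapsto\frac1{r!}\sum_{\pi\in S_r}\pm\, x_{\pi(1)}\circ\dots\circ x_{\pi(r)}\circ B^\epsilon .
\end{equation}
Here $\widehat{\mathrm{Sym}}$ is the completed symmetric algebra, $\epsilon\in\{0,1\}$, and the signs are Koszul signs. The right-hand side is the graph with components $x_1,\dots,x_r$ (and $e_{o*}$, if $\epsilon=1$), plus graphs with the same vertices and fewer components. Thus \eqref{equ:pbw} is unitriangular, and hence an isomorphism. It carries the summand $C\oplus\K B$ onto $\GC_1$.
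\end{proof}

\begin{rem}\label{rem:conv}
In defining $\GC_1$ one might instead forbid the edge $e_{o*}$, or disregard it when testing connectedness. This gives $C$, respectively $C\oplus C\circ B$. Both are direct summands by \eqref{equ:pbw}, and the argument below applies to them unchanged.
\end{rem}

Consider the exact sequence
\[
H^0(\GC_1)\longrightarrow H^0(\EGC)\longrightarrow H^0(\GC)\xrightarrow{\ \delta_1\ } H^1(\GC_1).
\]
By Proposition \ref{prop:summand}, $H(\GC_1)$ injects into $H(\fGC_1)=H(M_0)\oplus H(M_0)\beta$. For a degree zero cocycle $\gamma\in\GC$, the class of $\delta_1\gamma$ there is that of $\iota\nabla\gamma$, by \eqref{equ:delta1}. It vanishes because $H^{-1}(\fGC)=0$. So the last arrow is zero. Next, \eqref{equ:quoted} and \eqref{equ:M0} give
\[
H^0(\fGC_1)\cong\K\one\oplus H^{-2}(\fGC)\oplus H^{-1}(\fGC)=\K\one .
\]
The graph $\one$ occurs neither in elements of $\GC_1$ nor in coboundaries, so $H^0(\GC_1)=0$. Hence $H^0(\EGC)\to H^0(\GC)\cong\grt$ is an isomorphism, and Theorem \ref{thm:main} is proved. \qed

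\section{The explicit formula for the lifted cocycles}\label{sec:explicit}
For $\gamma\in\fGC$ put $\gamma_1:=h\alpha\gamma\in M$. The only dotted half-edge of $\alpha\gamma$ is the leg, so $\gamma_1$ is the sum over all ways of renaming one vertex of $\gamma$ to $*$. To express $\gamma_1$ by graphs with the vertices $\mathit{in}$ and $\mathit{out}$, one substitutes
\[
s_{j*}=e_{j*}-e_{oj}-\sum_i e_{ij},
\]
where $i$ runs over the remaining internal vertices.

The $M_+$-component of the relation $\delta\delta_1+\delta_1\delta=0$ is $\delta\alpha=-\alpha\delta$. All graphs in $\alpha\gamma$ have $n=1$, so Proposition \ref{prop:h} yields
\[
\delta\gamma_1=-\alpha\gamma-h\delta\alpha\gamma=-\alpha\gamma+(\delta\gamma)_1 .
\]
By \eqref{equ:delta1}, the differential of $\fEGC$ thus sends $(\gamma,\gamma_1)$ to $\big(\delta\gamma,\ (\delta\gamma)_1+\iota\nabla\gamma\big)$. Consequently, if $\delta\gamma=0$ and $\nabla\gamma=\delta\xi$, then
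\[
(\gamma,\ \gamma_1-\iota\xi)
\]
is a cocycle of $\fEGC$ lifting $\gamma$. By \eqref{equ:quoted} such a $\xi$ exists for every cocycle $\gamma$ of degree zero. For divergence free $\gamma$ one may take $\xi=0$, which recovers the cocycles of \cite[section 4]{W}.

\end{document}
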